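\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rla}{R_\lambda}
\newcommand{\rco}{R_\lambda^{\mathrm{co}}}
\newcommand{\aco}{A^{\mathrm{co}}}
\newcommand{\dell}{\mathcal L_\lambda}
\newcommand{\mem}{\mathfrak p}
\newcommand{\exits}{\mathcal E}

\begin{document}

\title[Concatenation as a multiplicative perturbation]
{Concatenation of Feller processes as a multiplicative perturbation:
a short proof of Bobrowski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of A.~Bobrowski's theorem on concatenation
of $N$ Feller processes. It rests on the observation that the formula defining
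the concatenation is the resolvent equation for $A(I-\Phi)$, where $A$
generates the disjoint union of the processes and $\Phi$ has finite rank. As
applications, we recover his generation theorem for diffusions on graphs and
his averaging principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continuing a process beyond its lifetime}
A molecule that diffuses in a compartment with permeable walls will sooner or
later leave it. Seen from inside the compartment, its motion is a process that
is not honest: it has a finite lifetime, and may end in several ways, one for
each wall. To model a system of compartments one has to \emph{concatenate}
such processes, by prescribing for each exit the distribution of the point
where the motion resumes.

Pathwise constructions of this kind go back to Ikeda, Nagasawa and Watanabe
\cite{inw} and to Meyer \cite{meyer}; see also \cite[Section II.14]{sharpe}
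and \cite{werner}. An analytic construction, by perturbation of transition
kernels, is used by Bogdan and Kunze \cite{bk}. For Feller processes with
finitely many exits, Bobrowski \cite{bob} wrote down a formula for the
resolvent of the concatenation in terms of exit laws. His main result
\cite[Theorem 5.4]{bob} states that this formula does define a Feller
resolvent, which is conservative if no mass is lost at the exits.

The proof in \cite{bob}, the only one known to us, works with the vector of
coefficients that multiply the exit laws. One lemma determines this vector
from a linear system, another derives a Hilbert equation for it, and a third
bounds it by induction (Lemmas 5.1--5.3 there). A further calculation
transfers the Hilbert equation from the coefficients to the operators. The
properties of exit laws needed on the way are obtained beforehand with the
help of Bernstein's theorem.

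\subsection{The main idea}
The intensity matrix of a finite Markov chain can be written as $A(I-\Phi)$,
where the diagonal matrix $A$ describes the chain killed at its first jump and
$\Phi$ is the matrix of jump probabilities. Our point is that the same is true
of every concatenation considered in \cite{bob}. Let $A$ generate the
processes before they are concatenated, let $\phi^e$ be the excessive function
of an exit $e$, let $\mem_e$ be the distribution of the new starting point,
and put
\[
\Phi f=\sum_e\Bigl(\int f\ud\mem_e\Bigr)\phi^e .
\]
After one term is moved to the other side, Bobrowski's formula reads
$\lam f-A(f-\Phi f)=g$. It thus describes the resolvent of a single operator,
and the Hilbert equation is automatic. All the other properties of a Feller
resolvent come from one inequality, \eqref{key} below. Neither an analysis of
the coefficients nor a theory of exit laws is needed, and the generator is
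found along the way.

The tools are familiar from perturbation theory. Operators of the form
$A(I+B)$ were studied by Desch, Lasiecka and Schappacher \cite{dls}.
Resolvents of the form $(I-K_\lam)^{-1}\rla$ are the basis of Greiner's
perturbation of boundary conditions \cite{greiner}; see \cite{akk} for their
use in diffusions that return from the boundary, and \cite{gtk} for positive
semigroups in $L^1$. The closest abstract result is that of B\'atkai, Jacob,
Voigt and Wintermayr \cite[Theorem 1.2]{bjvw}. Once $A(I-\Phi)$ and
\eqref{key} are at hand, it would show that this operator generates a positive
semigroup, but its proof goes through extrapolation spaces and the
Desch--Schappacher theorem. None of these results is used here. Finally, our
bound on $\|K_\lam\|$ is an operator version of the matrix bound in
\cite[Lemma 5.1]{bob}, and we treat the limit $\lam\to\infty$ essentially as
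in \cite{bob}.

\subsection{Structure of the paper}
Section \ref{prel} fixes the terminology, and Section \ref{conc} contains the
theorem and its complete proof. The rest shows what is gained by knowing the
generator: Sections \ref{graphs} and \ref{aver} give short proofs of the
generation theorem and of the averaging principle of \cite{bob}.

\section{Preliminaries on Feller resolvents and exit laws}\label{prel}

Let $S$ be a compact metrizable space, and let $C(S)$ be the space of real
continuous functions on $S$ with the supremum norm. A non-negative linear
operator $K$ in $C(S)$ has norm $\|K1_S\|$, because $|Kf|\le\|f\|K1_S$.

A \emph{Feller resolvent} is a family $\rla,\lam>0$ of non-negative operators
in $C(S)$ such that
\begin{itemize}
\item[1.] $(\lam-\mu)R_\mu\rla=R_\mu-\rla$ for $\lam,\mu>0$ (the Hilbert
equation),
\item[2.] $\lim_{\lam\to\infty}\lam\rla f=f$ for $f\in C(S)$,
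\item[3.] $\lam\rla1_S\le1_S$ for $\lam>0$.
\end{itemize}
It is \emph{conservative} if equality holds in condition 3. By the
Hille--Yosida theorem, Feller resolvents are exactly the families
$\rla=(\lam-A)^{-1}$ where $A$ is a \emph{Feller generator}, that is, the
generator of a strongly continuous semigroup $(\e^{tA})_{t\ge0}$ of
non-negative contractions in $C(S)$.

A function $\phi\in C(S)$ with $0\le\phi\le1_S$ is \emph{excessive} if
$\ell_\lam\coloneqq\phi-\lam\rla\phi\ge0$ for all $\lam>0$. The family
$\ell_\lam,\lam>0$ is then called (the Laplace transform of) the
\emph{exit law} of $\phi$. For $\phi=1_S$ we write
\[
\dell\coloneqq1_S-\lam\rla1_S .
\]

\begin{lem}\label{life}
We have $\|\dell\|<1$ for all $\lam>0$, and $\lim_{\lam\to\infty}\|\dell\|=0$.
\end{lem}

\begin{proof}
In $\rla1_S(x)=\int_0^\infty\e^{-\lam t}\e^{tA}1_S(x)\ud t$ the integrand is
continuous, non-negative and equal to $1$ at $t=0$. Hence $0\le\dell(x)<1$ at
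each point $x$ of the compact space $S$. The second claim is condition 2 for
$f=1_S$.
\end{proof}

\section{Concatenation of $N$ processes}\label{conc}

\subsection{Set-up}\label{setup}
Let $A_1,\dots,A_N$ be Feller generators in $C(S_1),\dots,C(S_N)$, and let $S$
be the disjoint union of the compact metrizable spaces $S_i$. Functions on
$S_i$ are extended to $S$ by zero, and $f_i$ denotes the restriction of
$f\in C(S)$ to $S_i$. From now on $A$ is the Feller generator in $C(S)$ given
by $Af=\sum_iA_if_i$ for those $f$ with $f_i\in D(A_i)$ for all $i$, and
$\rla$ is its resolvent.

We assume that $A_i$ is conservative for $i>M$, and that for each $i\le M$ we
are given functions $\phi^{i,1},\dots,\phi^{i,\kappa(i)}$, excessive for
$A_i$, whose sum is $1_{S_i}$. The pairs $e=(i,j)$ will be called
\emph{exits}; they form a finite set $\exits$. The exit laws
$\ell_\lam^e=\phi^e-\lam\rla\phi^e$ satisfy
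\begin{equation}\label{sum}
\ell^e_\lam\ge0\qquad\text{and}\qquad\sum_{e\in\exits}\ell_\lam^e=\dell .
\end{equation}
(On $S_i$ with $i\le M$ the equality holds by linearity, and on the other
$S_i$ both sides vanish.) Lastly, for each $e\in\exits$ we are given a Borel
sub-probability measure $\mem_e$ on $S$.

\subsection{The definition}
Given $\lam>0$ and $g\in C(S)$, the function $\rco g$ is defined in
\cite[Eq.~(5.6)]{bob} as the solution $f\in C(S)$ of
\begin{equation}\label{def}
f=\rla g+\sum_{e\in\exits}\Bigl(\int_Sf\ud\mem_e\Bigr)\ell_\lam^e .
\end{equation}
In the coordinate form of the definition \cite[Eq.~(5.11)]{bob}, one puts
$f=\rla g+\sum_eu_e\ell^e_\lam$, where the vector $u$ solves
\[
u_e=\int_S\rla g\ud\mem_e
+\sum_{e'\in\exits}u_{e'}\int_S\ell_\lam^{e'}\ud\mem_e,\qquad e\in\exits .
\]
This system says just that $u_e=\int_Sf\ud\mem_e$. Its solutions are therefore
in one-to-one correspondence with those of \eqref{def}, and the two forms of
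the definition are equivalent.

We also introduce the operator
\[
\Phi f\coloneqq\sum_{e\in\exits}\Bigl(\int_Sf\ud\mem_e\Bigr)\phi^e,
\qquad f\in C(S),
\]
and let
\[
\aco\coloneqq A(I-\Phi),\qquad
D(\aco)\coloneqq\{f\in C(S):\ f-\Phi f\in D(A)\}.
\]

\subsection{The operators $\rco$ form a Feller resolvent}
The first two sentences of the following statement are Bobrowski's theorem.
The third is a by-product of the proof.

\begin{thm}\label{main}
For all $\lam>0$ and $g\in C(S)$, equation \eqref{def} has exactly one
solution $f=\rco g$. The family $\rco,\lam>0$ is a Feller resolvent, and is
conservative if all the $\mem_e$ are probability measures. Its generator is
$\aco$, and
\begin{equation}\label{close}
\|\lam\rco-\lam\rla\|\le\|\dell\|,\qquad\lam>0 .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1. One inequality.}
Denote the sum in \eqref{def} by $K_\lam f$. By \eqref{sum}, the operator
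$K_\lam$ is non-negative and
\begin{equation}\label{key}
K_\lam1_S=\sum_{e\in\exits}\mem_e(S)\,\ell^e_\lam\le\dell=1_S-\lam\rla1_S,
\end{equation}
with equality if all the $\mem_e$ are probability measures. By Lemma
\ref{life}, $\|K_\lam\|\le\|\dell\|<1$, and so $I-K_\lam$ has the non-negative
inverse $\sum_{n\ge0}K_\lam^n$. Thus \eqref{def} is uniquely solvable and
\begin{equation}\label{neumann}
\rco=(I-K_\lam)^{-1}\rla\ge0 .
\end{equation}
Next, \eqref{key} says that $\lam\rla1_S\le(I-K_\lam)1_S$. Applying
$(I-K_\lam)^{-1}$ gives $\lam\rco1_S\le1_S$, again with equality for
probability measures. This proves condition 3 and the claim on
conservativeness. It also shows that $\|\lam\rco\|\le1$. Since
$\lam\rco-\lam\rla=K_\lam\,\lam\rco$ by \eqref{def}, we obtain \eqref{close}.
As $\lam\to\infty$, we have $\|\dell\|\to0$ and $\lam\rla g\to g$, and
condition 2 follows.

\textbf{Step 2. One rearrangement.}
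By the definition of $\ell^e_\lam$, we have $K_\lam=\Phi-\lam\rla\Phi$. Hence
\eqref{def} is the same as
\[
f-\Phi f=\rla(g-\lam\Phi f).
\]
This holds iff $f-\Phi f\in D(A)$ and $(\lam-A)(f-\Phi f)=g-\lam\Phi f$, that
is, iff
\[
f\in D(\aco)\qquad\text{and}\qquad\lam f-\aco f=g .
\]
So $\lam-\aco$ maps $D(\aco)$ bijectively onto $C(S)$, with inverse $\rco$.
Condition 1 now holds as it does for the resolvent of any operator:
\[
R^{\mathrm{co}}_\mu-\rco
=R^{\mathrm{co}}_\mu\bigl[(\lam-\aco)-(\mu-\aco)\bigr]\rco
=(\lam-\mu)R^{\mathrm{co}}_\mu\rco .\qedhere
\]
\end{proof}

\subsection{Which assumptions were used}
In \cite[Definition 4.1]{bob} it is also required that $A_1,\dots,A_M$ have
trivial kernels and that no exit law be zero. Neither assumption was needed.

The excessive functions and the finiteness of $\exits$ can be dispensed with
as well. Let $K_\lam,\lam>0$ be any non-negative operators in $C(S)$ such that
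\[
K_\lam1_S\le\dell\qquad\text{and}\qquad K_\lam=K_1-(\lam-1)\rla K_1 .
\]
Step 1 applies to the equation $f=\rla g+K_\lam f$ as it stands, and Step 2
turns this equation into $\lam f-A(f-K_1f)-K_1f=g$. Therefore \eqref{neumann}
is a Feller resolvent with generator $A(I-K_1)+K_1$, conservative if
$K_\lam1_S=\dell$ for all $\lam$. This covers the general exit laws of
\cite[Section 3]{bob}, which need not come from continuous excessive
functions, as long as their sum does not exceed $\dell$.

\section{A generation theorem on graphs}\label{graphs}

Let $S_i$ be a copy of $[0,r_i]$, where $r_i>0$, and let $C^2(S)$ consist of
the functions that are twice continuously differentiable on each $S_i$. Every
interval has two exits, $(i,1)$ and $(i,2)$. Given $a_e,b_e\ge0$ with
$a_e+b_e>0$, define for $f\in C^2(S)$
\begin{align*}
F_{i,1}f&\coloneqq f_i(0)-b_{i,1}f_i'(0)+a_{i,1}f_i''(0),\\
F_{i,2}f&\coloneqq f_i(r_i)+b_{i,2}f_i'(r_i)+a_{i,2}f_i''(r_i).
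\end{align*}
It is classical that $A_if=\frac12f''$, defined for $f\in C^2[0,r_i]$ with
$F_{i,1}f=F_{i,2}f=0$, is a Feller generator; see \cite{feller} or
\cite[Section 6.2]{bob}. Up to normalization of the coefficients, the
following is the generation theorem of \cite[Section 7]{bob}.

\begin{cor}
For any sub-probability measures $\mem_e$, the operator $f\mapsto\frac12f''$,
defined for $f\in C^2(S)$ such that $F_ef=\int_Sf\ud\mem_e$ for all
$e\in\exits$, is a Feller generator. It coincides with $\aco$ for the affine
functions $\phi^e$ determined by $F_{e'}\phi^e=\delta_{e,e'}$.
\end{cor}

\begin{proof}
On affine functions, $F_{i,1}$ and $F_{i,2}$ are the evaluations at $-b_{i,1}$
and $r_i+b_{i,2}$. Hence $\phi^{i,1}$ and $\phi^{i,2}$ exist, are non-negative
on $S_i$, and add up to $1_{S_i}$. The function $\ell=\ell^e_\lam$ satisfies
$\ell''=2\lam\ell$, so it has no negative minimum inside an interval. A
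negative minimum at an endpoint $e'$ would give $F_{e'}\ell<0$, whereas
$F_{e'}\ell=\delta_{e,e'}$. Thus $\phi^e$ is excessive and Theorem \ref{main}
applies.

Now $(\Phi f)''=0$ and $F_e\Phi f=\int_Sf\ud\mem_e$. Therefore
$f-\Phi f\in D(A)$ iff $f\in C^2(S)$ and $F_ef=\int_Sf\ud\mem_e$ for all $e$,
and then $\aco f=\frac12f''$.
\end{proof}

\section{An averaging principle}\label{aver}

\subsection{Convergence of semigroups}
We use the Trotter--Kato theorem in the following form. Let $B_\eps$ generate
strongly continuous contraction semigroups in a Banach space, and let $B$
generate such a semigroup in a closed subspace $E_0$. If
$(I-B_\eps)^{-1}g\to(I-B)^{-1}g$ as $\eps\to0$ for all $g\in E_0$, then
$\e^{tB_\eps}g\to\e^{tB}g$ for all $g\in E_0$, uniformly for $t$ in compact
subsets of $[0,\infty)$. (See \cite[Chapter 1, Theorem 6.1]{ek}, and
approximate $f\in D(B)$ by $(I-B_\eps)^{-1}(f-Bf)$.)

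\subsection{Asymptotically splittable processes}
For $i=1,\dots,N$ and $\eps\in[0,1]$, let $A_{\eps,i}$ be a Feller generator
in $C(S_i)$. For $\eps>0$, let $\phi_\eps^{i,j}$, $j=1,\dots,\kappa(i)$, be
excessive for $A_{\eps,i}$ and add up to $1_{S_i}$. Following
\cite[Definition 9.1]{bob}, we assume that for each $i$ and all $\lam>0$
\begin{itemize}
\item[(a)] $\lim_{\eps\to0}\phi_\eps^{i,j}=\varrho^{i,j}1_{S_i}$ in $C(S_i)$,
for certain constants $\varrho^{i,j}$,
\item[(b)] $\lim_{\eps\to0}(\lam-A_{\eps,i})^{-1}=(\lam-A_{0,i})^{-1}$
strongly,
\item[(c)] $A_{0,i}$ is conservative and
$\lim_{t\to\infty}\e^{tA_{0,i}}=P_i$ strongly, where $P_i$ is a projection
onto the constants,
\item[(d)] $\lim_{\eps\to0}(\lam-\eps^{-1}A_{\eps,i})^{-1}
=(\lam+\gamma_i)^{-1}P_i$ strongly, for a certain $\gamma_i>0$.
\end{itemize}
Let $A_\eps$, $P$ and $\Gamma$ be the operators in $C(S)$ that act on $C(S_i)$
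as $A_{\eps,i}$, $P_i$ and multiplication by $\gamma_i$, respectively. The
range $C^\flat$ of $P$ consists of the functions that are constant on each
$S_i$, and is identified with $\mathbb R^N$.

Fix sub-probability measures $\mem_{i,j}$, and let $\Phi_\eps$ be the operator
$\Phi$ built from the $\phi_\eps^{i,j}$, where
$\phi_0^{i,j}\coloneqq\varrho^{i,j}1_{S_i}$. The generators $A_\eps$ and
$\eps^{-1}A_\eps$ have the same excessive functions. By Theorem \ref{main},
the concatenation of the accelerated processes is thus generated by
\[
G_\eps\coloneqq\eps^{-1}A_\eps(I-\Phi_\eps).
\]
The limit generator has the same shape. It is $Q\coloneqq-\Gamma(I-\Phi_0)$,
acting in $C^\flat$, with matrix
\[
q_{i,k}=\gamma_i\Bigl(\sum_{j=1}^{\kappa(i)}\varrho^{i,j}\mem_{i,j}(S_k)
-\delta_{i,k}\Bigr).
\]
The off-diagonal entries are non-negative and the row sums are non-positive,
so $Q$ generates a contraction semigroup, that of a Markov chain.

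\subsection{The limit theorem}
The next result is \cite[Theorem 9.2]{bob}, without the assumption
$\mem_{i,j}(S_i)=0$ made there. The separation of two time scales in its proof
is an idea of Kurtz \cite{kurtz}.

\begin{thm}
For $f\in C(S)$ we have $\lim_{\eps\to0}\e^{tG_\eps}f=\e^{tQ}Pf$, uniformly
for $t$ in compact subsets of $(0,\infty)$.
\end{thm}

\begin{proof}
It suffices to treat the range and the kernel of $P$ separately.

\textbf{Step 1. The range of $P$.}
Let $K_{1,\eps}$ be the operator $K_1$ that corresponds to $\eps^{-1}A_\eps$.
By (a) and (d), the exit laws of $\eps^{-1}A_\eps$ at $\lam=1$ converge to
$\varrho^{i,j}\frac{\gamma_i}{1+\gamma_i}1_{S_i}$. Hence $K_{1,\eps}$
converges in norm to $K\coloneqq(I+\Gamma)^{-1}\Gamma\Phi_0$, and
$\|K\|\le\max_i\frac{\gamma_i}{1+\gamma_i}<1$. For $g\in C^\flat$,
\eqref{neumann} and (d) now give
\[
\lim_{\eps\to0}(I-G_\eps)^{-1}g=(I-K)^{-1}(I+\Gamma)^{-1}g\eqqcolon h .
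\]
Since $(I+\Gamma)h=g+\Gamma\Phi_0h$, we have $h\in C^\flat$ and $h-Qh=g$. The
Trotter--Kato theorem proves the claim for $f\in C^\flat$.

\textbf{Step 2. The kernel of $P$.}
The operator $\eps G_\eps=A_\eps(I-\Phi_\eps)$ generates a concatenation too.
By \eqref{close},
\[
\|(I-\eps G_\eps)^{-1}-(I-A_\eps)^{-1}\|\le\|1_S-(I-A_\eps)^{-1}1_S\| ,
\]
and the right-hand side tends to $0$ by (b), because $A_0$ is conservative.
Using (b) again and the Trotter--Kato theorem, we see that
$\e^{s\eps G_\eps}\to\e^{sA_0}$ strongly for each $s>0$. The operators
$\e^{tG_\eps}$ being contractions, for any $\delta,s>0$ we get
\[
\limsup_{\eps\to0}\ \sup_{t\ge\delta}\|\e^{tG_\eps}f\|
\le\lim_{\eps\to0}\|\e^{s\eps G_\eps}f\|=\|\e^{sA_0}f\| .
\]
If $Pf=0$, the last expression tends to $0$ as $s\to\infty$, by (c).
\end{proof}

\end{document}
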